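\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LA}{\Lambda_{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\std}{{\operatorname{std}}}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}

\title{Arboreal links, loose Legendrians and noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy proved that a closed subset of the link of a linear arboreal singularity is loose exactly when it supports no constructible sheaves, and that the same test works one cell at a time. We give a simpler proof. Once every loose piece has been discarded, the missing cells form a noncrossing partition, and each remaining cell is detected by the constant sheaf on a region between two graphs. No category of sheaves is computed and no quiver is localized.
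\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Nadler \cite{N} attached to every rooted tree a conical Lagrangian singularity, called arboreal, whose link is a singular Legendrian. We write $\LA \sse \R^{2n-1}_\std$ for the link of the linear tree $A_{n+1}$. It consists of a Legendrian unknot and $n$ disks stacked inside the front of the unknot.

A connected Legendrian in a contact manifold of dimension at least $5$ is loose if it contains a certain model, called a loose chart. Such Legendrians obey an $h$-principle \cite{loose}. We assume $n \geq 3$ throughout.

For a closed set $\Lambda \sse \LA$, let $\Sh(\Lambda)$ be the derived category of compactly supported constructible sheaves on $\R^n$ with singular support in $\Lambda$, over a fixed nonzero ring $R$. A nonzero sheaf obstructs looseness, but the absence of sheaves gives no evident way to find a loose chart. Murphy showed that here the charts do exist. Our purpose is to give a simpler proof of her theorem.

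\begin{thm}[{\cite[Theorem 1.1]{M}}]\label{thm:intro}
A closed set $\Lambda \sse \LA$ is loose if and only if $\Sh(\Lambda) \cong 0$.
\end{thm}

We call a top-dimensional cell $D$ of $\LA$ \emph{loose rel $\Lambda$} if, for every nonempty open set $O \sse D$ contained in $\Lambda$, there is a loose chart which meets $\Lambda$ only inside $O$. The set $\Lambda$ is \emph{loose} if all top-dimensional cells are loose rel $\Lambda$. For a cell $D \sse \Lambda$, the definition in \cite{M} asks for just one loose chart. We produce charts in the stronger sense, and we need only one chart to rule out sheaves, so both readings are covered.

The front of $\LA$ cuts $\R^n$ into regions $U_i$, indexed by $Q = \{0, \ldots, n+1\}$. Each pair of regions is separated by one top-dimensional cell $D_{ij} = D_{ji}$. An equivalence relation $\sim$ on $Q$ is \emph{noncrossing} if
\[ a<b<c<d, \quad a \sim c, \quad b \sim d \qquad \Longrightarrow \qquad a \sim b. \]
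Given $\Lambda$, let $\approx$ be the smallest noncrossing equivalence relation such that $i \approx j$ whenever $D_{ij} \not\sse \Lambda$. The proof consists of three independent statements.

\begin{prop}\label{prop:sheaf}
If $i \not\approx j$, then the singular support of some object of $\Sh(\Lambda)$ meets $D_{ij}$.
\end{prop}

\begin{prop}\label{prop:vanish}
Suppose that $D_{ij} \not\sse \Lambda$, or that some loose chart meets $\Lambda$ only inside $D_{ij}$. Then no object of $\Sh(\Lambda)$ has singular support meeting $D_{ij}$.
\end{prop}

\begin{prop}\label{prop:loose}
If $i \neq j$ and $i \approx j$, then $D_{ij}$ is loose rel $\Lambda$.
\end{prop}

Together they give the stronger, cell by cell form of the theorem \cite[Theorem 1.6]{M}, along with its converse.

\begin{thm}\label{thm:main}
For a closed set $\Lambda \sse \LA$ and $i \neq j$, the following are equivalent:
\begin{enumerate}
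\item[(a)] $D_{ij}$ is loose rel $\Lambda$;
\item[(b)] the inclusion $\Sh(\Lambda \sm D_{ij}) \to \Sh(\Lambda)$ is an equivalence;
\item[(c)] $i \approx j$.
\end{enumerate}
\end{thm}

Indeed, (b) says that no object of $\Sh(\Lambda)$ has singular support meeting $D_{ij}$. So the three propositions give (b)$\Rightarrow$(c), (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a) respectively. Theorem \ref{thm:intro} follows, because an object whose singular support misses every top-dimensional cell is zero (Section \ref{ssec:sheaves}).

The only earlier proof we know is that of \cite{M}. It identifies $\Sh(\Lambda)$ with modules over a localized quiver, builds a model of the localization to show that it inverts exactly a 2-out-of-6 closure, and then constructs loose charts by induction along that closure. We replace the first two steps by a single explicit sheaf. In the third step we use the $h$-principle for loose Legendrians once, to show that discarding a loose piece makes no other piece loose. All other loose charts are moved into place by elementary contact flows, and the $h$-principles for immersions and for subcritical embeddings are not invoked.

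Three geometric ideas come from \cite{M} and are reproved here: a free boundary makes a cell loose (Proposition 2.11 there), two crossing punctures leave a zig-zag (Lemmas 5.1 and 5.2), and loose cells can be ignored (Lemma 5.3). The relation $\approx$ is Murphy's 2-out-of-6 closure in another language. Noncrossing partitions go back to Kreweras \cite{Kr}, and their appearance is predicted by the classification of wide subcategories of quiver representations due to Ingalls and Thomas \cite{IT}, which we do not use. Our sheaves correspond to the interval modules in the computation of $\Sh(\LA)$ in \cite{N, M}.

\subsection*{Structure of the paper}

Section \ref{sec:defs} describes $\LA$ and states the results we quote. Section \ref{sec:sheaves} proves Propositions \ref{prop:sheaf} and \ref{prop:vanish}. Section \ref{sec:prune} discards the loose pieces of $\Lambda$, and Section \ref{sec:loose} proves Proposition \ref{prop:loose} by examining what is left.

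\section{Background}\label{sec:defs}

We identify $\R^{2n-1}_\std$ with $J^1\R^{n-1}$, with contact form $dz - y\,dx$ and front projection $\pi(x,y,z) = (x,z)$. The $1$-jet graph of a $C^1$ function $f$ is written $j^1f$.

A \emph{zig-zag} over an open rectangle $P \sse \R^2$ is a smooth Legendrian arc $Z \sse \pi^{-1}(P)$ whose front is embedded, runs from the left side of $P$ to the right side, and has exactly two cusps. For an open ball $B \sse \R^{n-2}$ we regard $Z \times B$ as a Legendrian in $\pi^{-1}(P \times B) = \pi^{-1}(P) \times T^*B$.

\subsection{Arboreal singularities}\label{ssec:arbor}

We use the model of \cite[Section 2.1]{M}. Let $B_1, \ldots, B_n \sse \R^{n-1}$ be the open balls of radius $1+\e$ centered at the vertices $v_k$ of a regular simplex inscribed in the unit sphere, and put $u_k = 1+\e-|x-v_k|$. Let $g_k$ be smooth and positive on $B_k$, equal to $u_k^2$ near the boundary of $B_k$, and zero outside $B_k$. Let $f_0 \leq f_{n+1}$ be the two branches of the flying saucer front of the unknot. They are defined on a large closed ball $\Omega$ and meet in a cusp edge over $\partial\Omega$. Over the balls $\ol B_k$ we have $f_0 = 0$ and $f_{n+1} > g_1 + \cdots + g_n$. Then
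\[ \LA = j^1f_0 \cup \cdots \cup j^1f_{n+1}, \qquad f_k = f_0 + g_1 + \cdots + g_k \quad (1 \leq k \leq n). \]
The regions are $U_k = \{f_{k-1} < z < f_k\}$ for $k \geq 1$, and the unbounded region $U_0$. The cell $D_{ij}$ consists of the points of $\LA$ that project into $\ol U_i \cap \ol U_j$ and into no other $\ol U_k$. It is open in $\LA$.

The spheres $\partial B_k$ meet one another as the coordinate equators of $S^{n-1}$ do. Indeed, the functions $s_k = (1+\e)^2 - |x-v_k|^2$ embed $\R^{n-1}$ in $\R^n$ as a paraboloid enclosing the origin. So $s/|s|$ is a diffeomorphism onto $S^{n-1}$ minus a point, taking $B_k$ to the $k$th coordinate hemisphere. The spheres therefore cut $\Omega$ into $2^n$ connected \emph{chambers}. We label a chamber by the set $S \sse Q$ of regions that lie over it; this can be any set containing $0$ and $n+1$.

Since $g_k$ is $C^1$ but not $C^2$, the cells are only piecewise smooth, and we work with their smooth pieces. Let $\Sigma$ be the part of $j^1f_0 \cup \cdots \cup j^1f_n$ over the spheres $\partial B_k$. A \emph{facet} is a component of $\LA \sm \Sigma$. It is a smooth connected Legendrian, open in $\LA$. For each $S$ and each pair $i<j$ of consecutive elements of $S$ there is one facet, contained in $D_{ij}$. (The facet for $S = \{0,n+1\}$ includes the upper branch.) The facets of a cell are dense in it.

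Near a point of $\Sigma$ lying over just one sphere, $\LA$ consists of two or three facets with common boundary $\Sigma$. We call the point a \emph{double wall} or a \emph{triple wall} accordingly. Each of these facets extends across $\Sigma$ as a smooth Legendrian, because $u_k^2$ is smooth there.

\begin{lemma}\label{lem:walls}
Any two facets of one cell are joined by a chain of its facets, in which consecutive ones meet at a double wall. For any $i<k<j$, there is a triple wall whose three facets lie in $D_{ij}$, $D_{ik}$ and $D_{kj}$.
\end{lemma}

\begin{proof}
Crossing $\partial B_k$ adds $k$ to $S$ or removes it. Suppose $i<j$ are consecutive in $S$. The facet of $D_{ij}$ crosses a double wall if $k \notin [i,j]$, and splits at a triple wall if $i<k<j$. Any two sets in which $i,j$ are consecutive differ only outside $[i,j]$.
\end{proof}

\subsection{Constructible sheaves in contact geometry}\label{ssec:sheaves}

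A sheaf is a bounded complex of sheaves of $R$-modules, and objects of $\Sh(\Lambda)$ have perfect stalks. We view the singular support $SS(\FF)$ as a closed subset of the cosphere bundle $S^*\R^n$, which contains $\R^{2n-1}_\std$ as the set of covectors negative on $\partial_z$. We use three standard facts.

\begin{enumerate}
\item[(S1)] If $f$ is $C^1$, the constant sheaf on $\{z \leq f\}$ has singular support $j^1f$. In an exact triangle, the singular support of one term lies in the union of the other two. A sheaf with empty singular support is locally constant \cite[Chapter V]{KS}.
\item[(S2)] If $V$ is open and $SS(\FF) \cap V$ lies in a connected Legendrian submanifold $L \sse V$, then it is empty or equal to $L$. If it lies in a finite union of submanifolds of dimension less than $n-1$, then it is empty. Both are consequences of involutivity \cite[Section 6.5]{KS}.
\item[(S3)] If $\p_t$ is a compactly supported contact isotopy, then $\p_1(SS(\FF))$ is the singular support of a sheaf \cite{GKS}.
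\end{enumerate}

In particular, if $\FF \in \Sh(\Lambda)$ and $SS(\FF)$ misses every $D_{ij}$, then $SS(\FF) \sse \Sigma$ is empty. So $\FF$ is locally constant with compact support, and hence zero.

We also recall from \cite{STZ} why zig-zags support no sheaves.

\begin{lemma}\label{lem:zz}
If the part of $SS(\GG)$ over $P \times B$ lies in $Z \times B$ for a zig-zag $Z$, then this part is empty.
\end{lemma}

\begin{proof}
Over $P \times B$ the sheaf is pulled back from $P$ \cite[Proposition 5.4.5]{KS}. Along a vertical line through all three branches, its stalks are related by maps $G_0 \to G_1 \to G_2 \to G_3$, whose cones are the Morse groups of the branches. The condition at a cusp \cite[Section 3.3]{STZ} makes $G_0 \to G_2$ and $G_1 \to G_3$ isomorphisms. Hence all three maps are isomorphisms, and (S2) applies.
\end{proof}

\subsection{Loose Legendrians}\label{ssec:loose}

We take the model loose chart of \cite{loose} to be compact. It is a ball, namely the product of a $3$-ball containing a zig-zag with a large box in $T^*\R^{n-2}$, and the Legendrian meets it in an unknotted disk.

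Let $X$ be a closed subset of a contact manifold, and let $O$ be open in $X$. A \emph{loose chart of $X$ on $O$} is a compact set $K$, with $K \cap X \sse O$, such that the pair $(K, K\cap X)$ and the model have contactomorphic neighborhoods. Such a $K$ has an open neighborhood $U$ with $U \cap X \sse O$ and with $(U, U \cap X)$ diffeomorphic to $(\R^{2n-1}, \R^{n-1})$. Note that $K$ remains a loose chart for any closed set $X'$ with $O \sse X' \sse X$.

Loose charts have two basic sources.

\begin{enumerate}
\item[(L1)] For every zig-zag $Z$, the Legendrian $Z \times B$ has a loose chart in $\pi^{-1}(P \times B)$ \cite[Section 2.2]{CM}.
\item[(L2)] A Legendrian embedding can be modified inside any neighborhood of one of its points so as to have a loose chart in that neighborhood \cite[Proposition 2.1]{EM}.
\end{enumerate}

\begin{lemma}\label{lem:slide}
Let $L$ be a connected Legendrian which is open in $X$. If $X$ has a loose chart on $L$, then it has one on every nonempty open set $O \sse L$.
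\end{lemma}

\begin{proof}
The chart meets $L$ in a closed disk, which a compactly supported isotopy of $L$ carries into $O$. Extend this to a contact isotopy supported away from $X \sm L$, and take the image of the chart.
\end{proof}

We use Murphy's $h$-principle \cite{loose} in the following form.

\begin{thm}\label{thm:h}
Let $L$ be a connected, properly embedded, loose Legendrian in a contact manifold $Y$ of dimension at least $5$. Let $\iota_t: L \to Y$ be a smooth isotopy of the inclusion, constant outside a compact set. Then there is a compactly supported contact isotopy $\p_t$ of $Y$ with $\p_1|_L$ arbitrarily $C^0$-close to $\iota_1$. If $\iota_1$ is Legendrian near a closed disk $\Delta \sse L$, we may take $\p_1 = \iota_1$ on $\Delta$.
\end{thm}

This combines the usual existence and uniqueness statements; see \cite[Proposition 2.1]{EM} and \cite[Chapter 7]{CE}. Indeed, $\iota_t$ lifts to a formal Legendrian isotopy. The formal structure on $\iota_1$ can be taken genuine near $\Delta$, since $\Delta$ is contractible and the formal structures over a point form a connected space. By existence, this formal class contains a loose embedding which is $C^0$-close to $\iota_1$ and agrees with it on $\Delta$ and outside a compact set. By uniqueness, that embedding is joined to the inclusion by a compactly supported Legendrian isotopy, which extends to $Y$.

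\section{Sheaves and noncrossing partitions}\label{sec:sheaves}

\begin{proof}[Proof of Proposition \ref{prop:sheaf}]
Place $Q$ in order on a circle. Let $J$ be the largest arc of $Q$ that contains $j$ and no element equivalent to $i$. The elements adjacent to $J$ are equivalent to $i$. If some $k \in J$ were equivalent to some $l \notin J$, then $l$ would not be adjacent to $J$. The chord $kl$ would then cross the chord joining the two elements adjacent to $J$, forcing $k \approx i$. Hence $J$ is a union of classes. Whichever of $J$ and $Q \sm J$ omits $0$ is an interval $I = \{p+1, \ldots, q\}$, which is a union of classes and contains exactly one of $i$ and $j$.

Let $\FF$ be the constant sheaf $R$ on $\{f_p < z \leq f_q\}$, extended by zero. It is constructible with compact support. Extend all the $f_k$ outside $\Omega$ by one $C^1$ function. Then $\FF$ is the kernel of the restriction $R_{\{z \leq f_q\}} \to R_{\{z \leq f_p\}}$. By (S1), its singular support lies in $j^1f_p \cup j^1f_q$, and is the closure of the part of this set over $\{f_p < f_q\}$. Over each chamber, this part consists of the sheets that separate a region with index in $I$ from one with index outside $I$. Therefore
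\[ SS(\FF) = \bigcup_{k \in I,\ l \notin I} \ol{D_{kl}}. \]
Each pair in the union has $k \not\approx l$, so $D_{kl} \sse \Lambda$. As $\Lambda$ is closed, $\FF \in \Sh(\Lambda)$. The cell $D_{ij}$ occurs in the union.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
Let $\FF \in \Sh(\Lambda)$ and $D = D_{ij}$. By (S2), each facet is contained in $SS(\FF)$ or disjoint from it. At a double wall $SS(\FF)$ cannot contain just one of the two facets, by (S2) applied to the smooth extension of that facet. So, by Lemma \ref{lem:walls}, either $D \sse SS(\FF)$, or $SS(\FF) \cap D$ lies in $\Sigma$ and is empty. It is thus enough to find one point of $D$ outside $SS(\FF)$. This is immediate if $D \not\sse \Lambda$.

Otherwise $\Lambda$ has a loose chart on a smooth open disk $L \sse D$. Near a generic point of $\pi(L)$, choose a box $P \times B$ in the front over which $\Lambda$ lies in $L$ and is the graph of a smooth function. We may take this function to be zero. Let $Z_t$ be a compactly supported smooth isotopy of arcs in $\pi^{-1}(P)$, from the zero section to a zig-zag $Z$. Let $\beta: B \to [0,1]$ have compact support and equal $1$ near the center. Moving the arc over $q \in B$ to $Z_{t\beta(q)}$ defines a smooth isotopy $\iota_t$ of $L$, whose end result is a product of $Z$ with a ball over the set where $\beta = 1$.

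Apply Theorem \ref{thm:h} in the complement of $\Lambda \sm L$, with $\Delta$ a closed disk in this product that crosses both cusp edges. Over a smaller box, $\p_1(\Lambda)$ is then the product of a zig-zag with a ball. By (S3) and Lemma \ref{lem:zz}, $\p_1(SS(\FF))$ misses this part of $\p_1(L)$. So $SS(\FF)$ misses a point of $L$.
\end{proof}

\section{Pruning}\label{sec:prune}

The next lemma is the only use of Theorem \ref{thm:h} in the proof of Proposition \ref{prop:loose}.

\begin{lemma}\label{lem:erase}
Let $X \sse \R^{2n-1}_\std$ be closed, and let $E$ and $F$ be disjoint connected Legendrians, both open in $X$. If $X$ has a loose chart on $F$, and $X \sm F$ has a loose chart on $E$, then $X$ has a loose chart on $E$.
\end{lemma}

\begin{proof}
Let $K$ be a loose chart of $X \sm F$ on $E$. Take a neighborhood $U \cong \R^{2n-1}$ of $K$ which meets $X \sm F$ in a subset $\R^{n-1}$ of $E$. Since $E$ misses $\ol F$, the set $F \cap U$ is closed in $U$ and misses the origin. So a radial expansion of $U$, cut off to have compact support, pushes $F$ off a compact neighborhood of $K$ while preserving $\R^{n-1}$.

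This is a compactly supported smooth isotopy of $F$ in the complement $Y$ of $X \sm F$, where $F$ is properly embedded and loose. Theorem \ref{thm:h} gives a contactomorphism $\p$ which fixes $X \sm F$ and moves $F$ off a neighborhood of $K$. Then $\p^{-1}(K)$ is a loose chart of $X$ on $E$.
\end{proof}

\begin{prop}\label{prop:prune}
For every closed $\Lambda \sse \LA$ there is a set $X$, obtained from $\LA$ by removing some facets, such that:
\begin{enumerate}
\item $X$ has no loose chart on any of its facets;
\item every facet not contained in $\Lambda$ is removed;
\item if $F$ is removed, then $\Lambda$ has a loose chart on every nonempty open subset of $F$ that lies in $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For each facet $F \not\sse \Lambda$, use (L2) to make $F$ loose inside a small ball about a point of $F \sm \Lambda$. Choose these balls disjoint from $\Lambda$, from $\LA \sm F$ and from each other. This turns $\LA$ into a compact set $\Lambda^+ \supseteq \Lambda$, with corresponding facets. Let $F_1, \ldots, F_m$ be all the facets on which $\Lambda^+$ has a loose chart. Put $X_k = \Lambda^+ \sm (F_1 \cup \cdots \cup F_k)$ and $X = X_m$.

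Every modified facet is removed, which gives $X \sse \LA$ and (2). Lemma \ref{lem:slide} applied to $\Lambda^+$ gives (3). For (1), note that $X_{k-1}$ still has a loose chart on $F_k$. If $X$ had a loose chart on a facet $E$, then by Lemma \ref{lem:erase} so would $X_{m-1}, \ldots, X_0 = \Lambda^+$ in turn. But then $E$ would have been removed.
\end{proof}

\section{Criteria for looseness}\label{sec:loose}

In this section $X$ is a set obtained from $\LA$ by removing facets. We exhibit two configurations that force a loose chart.

\begin{lemma}\label{lem:free}
If exactly one of the facets at a double or triple wall belongs to $X$, then $X$ has a loose chart on that facet.
\end{lemma}

\begin{proof}
Call the facet $E$. In a small ball $V$ about the wall, $X$ is half of a smooth Legendrian disk. Make the disk loose by applying (L2) in its other half. Then use Lemma \ref{lem:slide}, inside $V$, to move the chart onto $E \cap V$.
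\end{proof}

The second configuration is a zig-zag with corners. Write $t_+ = \max(t,0)$ and $P = (-1,2) \times (-1,5)$. Let $\Gamma \sse \pi^{-1}(P)$ be the piecewise smooth Legendrian arc whose front, shown in Figure \ref{fig:slice}, has the three branches
\[ \zeta = 0 \ \ (t \leq 1), \qquad \zeta = (1-t)^2 \ \ (0 \leq t \leq 1), \qquad \zeta = (1-t)_+^2 + t^2 \ \ (t \geq 0). \]
Let $O \sse \Gamma$ be the part of the first branch where $t<0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.6,yscale=1.1]
\draw[thick] (-0.5,0) -- (1,0);
\draw[dashed] (1,0) -- (1.5,0);
\draw[thick,domain=0:1] plot (\x,{(1-\x)*(1-\x)});
\draw[dashed,domain=-0.4:0] plot (\x,{(1-\x)*(1-\x)});
\draw[thick,domain=0:1] plot (\x,{(1-\x)*(1-\x)+\x*\x});
\draw[thick,domain=1:1.4] plot (\x,{\x*\x});
\node at (0.5,-0.35) {$U_a$};
\node at (-0.15,0.5) {$U_b$};
\node at (1.15,0.5) {$U_c$};
\node at (0.5,1.5) {$U_d$};
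\end{tikzpicture}
\caption{The front of $\Gamma$ (solid). In Lemma \ref{lem:cross}, the dashed arcs are $D_{bd}$ on the left and $D_{ac}$ on the right.}
\label{fig:slice}
\end{figure}

\begin{lemma}\label{lem:corners}
For every open ball $B \sse \R^{n-2}$, the set $\Gamma \times B$ has a loose chart on $O \times B$.
\end{lemma}

\begin{proof}
We round $\Gamma$ to a zig-zag $Z$, and then squeeze $\Gamma$ towards $Z$.

The arc has three corners: two at the cusps, and one on the top branch at $t=1$. Near each corner there are jet coordinates $(s,y,\eta)$ in which $\Gamma = j^1f$, for a $C^1$ function $f(s)$ that is smooth for $s \neq 0$. This is clear for the last corner. At a cusp, subtract a smooth function from $\zeta$, and reflect $t$ if necessary, so that the front becomes $\{\zeta = 0\} \cup \{\zeta = t^2\}$ with $t \geq 0$. Let $y$ be the slope, and put $s = t-y$ and $\eta = \zeta - y^2/2$. Then $d\zeta - y\,dt = d\eta - y\,ds$ and $f(s) = -\min(s,0)^2$, so that $t = s + f'(s) = |s|$ on $\Gamma$.

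Replace each $f$ by a smooth function $h$ which is $C^1$-close to $f$ and equals $f$ outside a small interval. At the cusps, do this by rounding off $|s|$, without changing its integral, to a function $t = s + h'(s)$ whose only critical point is a nondegenerate minimum. The new front has an ordinary cusp there. Its two branches do not meet again, since their slopes $y = t-s$ differ at every $t$ past the cusp. So the resulting arc $Z$ is a zig-zag.

Near each corner, the contact Hamiltonian $h(s) - \eta$ generates a flow which carries $j^1f$ to $j^1\bigl(h + e^{-\tau}(f-h)\bigr)$. Cut it off outside a small neighborhood of the compact set swept out by the moving points of $j^1f$. The flow still fixes $j^1h$ pointwise, because the Hamiltonian and its vector field both vanish there. We obtain a contact flow $\p_\tau$ of $\pi^{-1}(P)$ which fixes $Z$. The arc $\p_\tau(\Gamma)$ agrees with $Z$ except along three compact arcs, and as $\tau \to \infty$ these converge to the three rounded arcs of $Z$. If $\lambda_\tau$ is the conformal factor of $\p_\tau$, then
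\[ \Phi_\tau(m,q,p) = (\p_\tau(m),\, q,\, \lambda_\tau(m)\,p) \]
is a contactomorphism of $\pi^{-1}(P) \times T^*B$. It fixes $Z \times B$ and takes $\Gamma \times B$ to $\p_\tau(\Gamma) \times B$.

By (L1) and Lemma \ref{lem:slide}, $Z \times B$ has a loose chart $K$ on $O \times B$. The set $K$ is compact and misses the products of the rounded arcs with $B$. Hence $\Phi_\tau(\Gamma \times B)$ agrees with $Z \times B$ near $K$ for large $\tau$, and $\Phi_\tau^{-1}(K)$ is the required chart.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $a<b<c<d$. If $X$ contains all facets of $D_{ab}$, and no facet of $D_{ac}$ or $D_{bd}$, then $X$ has a loose chart on a facet of $D_{ab}$.
\end{lemma}

\begin{proof}
Since $n \geq 3$, we can choose $x_0 \in \partial B_b \cap \partial B_c$ lying on no other sphere, such that $a$ and $d$ are consecutive among the regions over $x_0$. Near $x_0$ take coordinates $(u,v,w)$ with $u = u_b$, $v = u_c$ and $w \in \R^{n-3}$, centered at $x_0$. The function $f_a$ is smooth there, and near $(x_0, f_a(x_0))$ the front of $\LA$ is the union of the graphs
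\[ z - f_a = 0, \qquad z - f_a = u_+^2, \qquad z - f_a = u_+^2 + v_+^2. \]
Where $r = u+v$ is positive, put $t = v/r$ and $\zeta = (z-f_a)/r^2$. This change of coordinates preserves vertical lines, so it lifts to a contactomorphism. The graphs become
\[ \zeta = 0, \qquad \zeta = (1-t)_+^2, \qquad \zeta = (1-t)_+^2 + t_+^2, \]
which do not depend on $(r,w)$.

Let $B$ be a small ball in the $(r,w)$ coordinates, near the origin and inside $\{r>0\}$. Over $P \times B$, the link is the union of $\Gamma \times B$ and two more pieces. One is $\{\zeta = (1-t)^2,\ t<0\}$, in a facet of $D_{bd}$, and the other is $\{\zeta = 0,\ t>1\}$, in a facet of $D_{ac}$. Thus, over this box, $X$ is contained in $\Gamma \times B$. It contains $O \times B$, which lies in a facet of $D_{ab}$. Now apply Lemma \ref{lem:corners}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loose}]
Take $X$ as in Proposition \ref{prop:prune}. By (1) and Lemma \ref{lem:free}, no wall has exactly one of its facets in $X$. Applied to the double walls of Lemma \ref{lem:walls}, this shows that each cell has lost either all of its facets or none. Write $i \sim j$ if $i=j$ or if $D_{ij}$ has lost its facets. Applied to the triple walls, it shows that $\sim$ is transitive. By (1) and Lemma \ref{lem:cross}, $\sim$ is noncrossing.

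If $D_{ij} \not\sse \Lambda$, then some facet of $D_{ij}$ is not contained in the closed set $\Lambda$, so $i \sim j$ by (2). By the minimality of $\approx$, it follows that $i \approx j$ implies $i \sim j$. In that case all facets of $D_{ij}$ were removed. Every nonempty open subset of $D_{ij}$ meets one of them, so $D_{ij}$ is loose rel $\Lambda$ by (3).
\end{proof}

\end{document}
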